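\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\cB}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cr}{Cr}

\title{Maximal distance minimizers in $\mathbb{R}^n$ are finite trees\\ of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
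\maketitle

\begin{abstract}
A maximal distance minimizer is a shortest compact connected set $\Sigma\subset\R^n$ whose closed $r$-neighbourhood contains a given compact set $M$. Gordeev and Teplitskaya showed that a planar minimizer is a finite union of simple curves, and the question remained open for $n\ge3$.

We prove that in every dimension a minimizer is a finite tree whose edges have finite total curvature. The number of vertices and the total curvature are at most $C(n)(1+\Hs(\Sigma)/r)$, whatever the set $M$ is, and this bound is optimal up to the value of $C(n)$. We also show that the minimal length is a locally Lipschitz function of $r$.

The structure theorem holds for local minimizers as well.
\end{abstract}

\section{Introduction}

Let $n\ge2$, let $M\subset\R^n$ be a nonempty compact set and let $r>0$. A \emph{continuum} is a nonempty compact connected set. A continuum $\Sigma\subset\R^n$ is called a \emph{minimizer} if it has the least length $\Hs(\Sigma)$ among all continua satisfying
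\[
\mathrm F_M(\Sigma):=\max_{y\in M}\dist(y,\Sigma)\le r .
\]
The following facts are known.
\begin{enumerate}[(a)]
\item Minimizers exist, have no loops and are Ahlfors regular (\cite{MPS} for $n=2$, \cite{PS} for all $n$).
\item A minimizer has at most three tangent rays at each point, and the angles between them are at least $2\pi/3$ (Gordeev and Teplitskaya~\cite{GT}).
\item For $n=2$ a minimizer is a finite union of simple curves, and their one-sided tangents are continuous from the corresponding side~\cite{GT}.
\item Already for $n=2$ a minimizer can have infinitely many corners~\cite{BCT}.
\end{enumerate}
Whether (c) holds for $n\ge3$ was left open in~\cite{GT}. The problem was posed again in~\cite[Questions~6.1 and~6.3]{CT} and~\cite[Question~1.4]{T}. We show that (c) holds in all dimensions, in a stronger and quantitative form.

\begin{definition}
A \emph{finite tree} is a continuum without loops that is a union of finitely many rectifiable simple arcs. Its \emph{vertices} are its endpoints and branching points; they divide it into \emph{edges}. The \emph{total curvature} of a finite tree in an open set $A$ is the sum, over all edges $\gamma\colon[0,l]\to\R^n$ parametrized by arc length, of the total variation of $\gamma'$ in $\gamma^{-1}(A)\cap(0,l)$.
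\end{definition}

The main result is the following theorem.

\begin{theorem}\label{main}
There is a constant $C=C(n)$ with the following property. Let $\Sigma$ be a minimizer for a compact set $M\subset\R^n$ and $r>0$, and suppose that $\Sigma$ is not a point. Then $\Sigma$ is a finite tree, and:
\begin{enumerate}
\item the number of vertices of $\Sigma$ and its total curvature are at most $C\,(1+\Hs(\Sigma)/r)$;
\item in every open ball of radius $r$, the number of vertices and the total curvature are at most $C$;
\item every edge has one-sided tangents at all its points, and they are continuous from the corresponding side;
\item the arcs issuing from any point of $\Sigma$ make pairwise angles at least $2\pi/3$, so there are at most three of them.
\end{enumerate}
\end{theorem}

Item~4 is fact~(b), which we reprove. As far as I know, items~1 and~2, and the finiteness of the total curvature itself, are new in the plane too. The linear growth in item~1 is attained both by the number of vertices and by the curvature (Section~\ref{sharp}). By~(d), the edges need not be piecewise $C^1$. No attempt is made to optimize $C(n)$.

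\begin{definition}[\cite{GT}]
A continuum $\Sigma$ of finite length with $\mathrm F_M(\Sigma)\le r$ is a \emph{local minimizer} with parameter $\eps_0>0$ if $\Hs(\Sigma)\le\Hs(\Sigma')$ for every connected set $\Sigma'$ such that $\mathrm F_M(\Sigma')\le r$ and $\diam(\Sigma\triangle\Sigma')\le\eps_0$.
\end{definition}

A minimizer is a local minimizer with any parameter, so Theorem~\ref{main} is contained in the next statement.

\begin{theorem}\label{local}
The conclusions of Theorem~\ref{main} hold for every local minimizer with parameter $\eps_0$ that is not a point, with $r$ replaced by $\min(r,\eps_0)$.
\end{theorem}

We deduce Theorem~\ref{local} from an estimate on how the minimal length depends on $r$.

\begin{theorem}\label{value}
Let $M\subset\R^n$ be nonempty and compact, and let $P\subset\R^n$ be a set of at most $p$ points. Let $L(r)$ be the least length of a continuum $\Sigma\supset P$ with $\mathrm F_M(\Sigma)\le r$. Then the function $r\mapsto r^{C}(L(r)+r)$ is nondecreasing for some $C=C(n,p)$. In particular, the nonincreasing function $L$ is locally Lipschitz on $(0,\infty)$.
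\end{theorem}

The link between the two results is simple. Cutting a piece of length $\delta$ from each of $k$ ends of a minimizer saves $k\delta$ and increases $\mathrm F_M$ by at most $\delta$, so $k\delta\le L(r)-L(r+\delta)$. Theorem~\ref{value} reduces to finite sets $M$, for which minimizers are polygonal. The main work is to bound their total curvature and their number of branching points independently of $\sharp M$.

For comparison, a Steiner tree of a compact set may have infinitely many branching points~\cite{PST}. Minimizers of the average distance are finite trees in all dimensions for a range of exponents~\cite{OKK}. For the penalized average distance problem, Lu and Slep\v{c}ev~\cite{LS} bounded the total curvature through discrete approximation, and the reduction to finite $M$ follows the same idea. In their setting the given measure controls the turning angles. No such measure is available here.

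The paper is organized as follows. Subsection~\ref{steiner} recalls facts on Steiner trees, and Section~\ref{notation} fixes the notation. Section~\ref{tech} contains covering lemmas and their first consequences. Section~\ref{finite} treats finite sets $M$. Theorems~\ref{value} and~\ref{local} are proved in Section~\ref{results}, and Section~\ref{sharp} shows that the bound is sharp.

\subsection{Steiner problem}\label{steiner}

A \emph{Steiner tree} for a finite set is a shortest continuum containing it. We use the following classical facts (see~\cite{GP}). A Steiner tree is a tree made of finitely many segments and lies in the convex hull of the given set. Its segments meet at angles at least $2\pi/3$. At most three unit vectors can have pairwise angles at least $2\pi/3$, and if there are three, then their sum is zero. If the angle between unit vectors $e_1,e_2$ is less than $2\pi/3$, then a Steiner tree for $\{0,e_1,e_2\}$ has length less than $2$.

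\begin{remark}\label{grid}
Any $N\ge1$ points in a ball of radius $t$ can be joined by a continuum of length at most $C(n)\,tN^{1-1/n}$ and diameter at most $C(n)\,t$. Indeed, join each point to the edges of a cubic grid with mesh $t/\lceil N^{1/n}\rceil$.
\end{remark}

For a polygonal tree $T$ and $x\in T$, let $f_T(x)$ be minus the sum of the unit directions of the segments of $T$ issuing from $x$. This vector vanishes for all but finitely many $x$. Summing over the segments gives Maxwell's formula
\begin{equation}\label{maxwell}
\sum_{x\in T}\ip{f_T(x)}{x-q}=\Hs(T)\qquad\text{for every }q\in\R^n .
\end{equation}

\section{Notation and definitions}\label{notation}

\begin{itemize}
\item $B_t(X)$ and $\cB_t(X)$ are the open and the closed $t$-neighbourhoods of a set or a point $X$. The segment with ends $A$ and $B$ is $[AB]$, and $|AB|$ is its length. The cardinality of $X$ is $\sharp X$.
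\item A compact set $Y$ \emph{covers} a set $X$ if $X\subset\cB_1(Y)$.
\item $\pi_V$ is the orthogonal projection onto a linear subspace $V$.
\item $C$ and $c$ are large and small positive constants that may change from line to line. They depend only on $n$ and, when a finite set $P$ is present, on an upper bound $p$ for $\sharp P$. Any other dependence is indicated.
\end{itemize}

We use standard facts about a continuum $\Sigma$ of finite length (see~\cite{AT,Fal}). It is a Lipschitz image of a segment, and any two of its points are joined by a simple arc in $\Sigma$. For $\Hs$-almost every $z\in\Sigma$ one has $\Hs(\Sigma\cap B_t(z))=2t+o(t)$. The coarea inequality states that
\begin{equation}\label{coarea}
\Hs\bigl(\Sigma\cap B_{t_2}(x)\bigr)-\Hs\bigl(\Sigma\cap B_{t_1}(x)\bigr)\ge\int_{t_1}^{t_2}\sharp\bigl(\Sigma\cap\partial B_s(x)\bigr)\,ds\qquad(0\le t_1<t_2).
\end{equation}
Finally, a uniformly bounded sequence of continua has a subsequence converging to a continuum in the Hausdorff metric, and the length is lower semicontinuous along it (the theorems of Blaschke and Go\l\k{a}b).

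\begin{definition}
Let $P$ be a finite set, whose points are called \emph{terminals}. A continuum $\Sigma\supset P$ of finite length is \emph{tight} if $\Hs(\Sigma)\le\Hs(\Sigma')$ for every continuum $\Sigma'\supset P$ that covers $\cB_1(\Sigma)$ and satisfies $\diam(\Sigma\triangle\Sigma')\le1$.
\end{definition}

\begin{remark}\label{scaling}
A local minimizer, dilated by the factor $1/\min(r,\eps_0)$, is tight with $P=\emptyset$. Indeed, for $\rho\le r$ the inclusion $\cB_\rho(\Sigma)\subset\cB_\rho(\Sigma')$ implies $\cB_r(\Sigma)\subset\cB_r(\Sigma')$.
\end{remark}

Suppose that a continuum $\Sigma$ of finite length has no loops. Let $d(x,x')$ be the length of the unique arc in $\Sigma$ from $x$ to $x'$. The space $(\Sigma,d)$ is compact, so $d$ induces the usual topology. Put $D_t(z):=\{x\in\Sigma: d(z,x)\le t\}$.

Fix a root $z\in\Sigma$. We call $x'$ a \emph{descendant} of $x$, and $x$ an \emph{ancestor} of $x'$, if $x$ lies on the arc from $z$ to $x'$. The descendant is \emph{strict} if $x'\ne x$. For $t>0$ we define:
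\begin{itemize}
\item $\Pi_t$, the set of points $x$ with $d(z,x)=t$ that have a descendant $x'$ with $d(z,x')=2t$;
\item $\Gamma_t$, the set $\Sigma$ with all strict descendants of the points of $\Pi_t$ removed;
\item $Y_t$, the union of $\{z\}$ and the arcs from $z$ to the points of $\Pi_t$.
\end{itemize}
The set $\Pi_t$ is finite, $\Gamma_t$ is a continuum, and $Y_t\subset D_t(z)\subset\Gamma_t\subset D_{2t}(z)$. If $\Gamma_t$ is replaced in $\Sigma$ by any continuum containing $\Pi_t$, the result is again a continuum.

\section{Technical results}\label{tech}

\subsection{Covering lemmas}

\begin{lemma}\label{cover}
Let $0<\rho\le1$ and $\rho^2\le h$. Let $Y\subset\cB_\rho(x)$ be compact, and suppose that for every unit vector $\nu$ there is $q\in Y$ with $\ip{q-x}{\nu}\ge h$. Then $Y$ covers $\cB_{1+h/2}(x)$.
\end{lemma}
\begin{proof}
Let $y=x+R\nu$ with $|\nu|=1$ and $0\le R\le1+h/2$, and take the corresponding $q$. Then $|y-q|^2\le R^2-2Rh+\rho^2$. The right-hand side is convex in $R$, and it is at most $1$ at $R=0$ and at $R=1+h/2$.
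\end{proof}

The \emph{cross} $\Cr(x,a)$ is the union of $n$ segments of length $4\sqrt n\,a$ centred at $x$ and parallel to the coordinate axes. It has length $Ca$. For $a\le1/(2n)$ it covers $\cB_{1+a}(x)$, by Lemma~\ref{cover} with $h=2a$. A set with this property is also used in~\cite{GT}.

We will use the identity
\begin{equation}\label{stewart}
|y-x|^2=(1-\lambda)|y-A|^2+\lambda|y-B|^2-\lambda(1-\lambda)|AB|^2,\qquad x=(1-\lambda)A+\lambda B .
\end{equation}
For $\lambda\in[0,1]$ it gives $\min(|y-A|^2,|y-B|^2)\le|y-x|^2+|AB|^2/4$. Hence
\begin{equation}\label{chord}
\text{if }|AB|^2\le a\le c,\text{ then }\Cr(A,3a)\cup\Cr(B,3a)\text{ covers }\cB_{1+2a}([AB]).
\end{equation}

Near an almost straight arc there is a cheaper way to do the job of a cross.

\begin{lemma}\label{wiggle}
There is $c_1=c_1(n)\in(0,1)$ with the following property. Let $\ell>0$ and $\ell^2\le a\le c_1\ell$. Let $\gamma\colon[-\ell,2\ell]\to\R^n$ satisfy $|\gamma(t)-o-tv|\le a$ for all $t$, where $o,v\in\R^n$ and $1/2\le|v|\le1$. Then there is a polygonal line $Z$ from $\gamma(0)$ to $\gamma(\ell)$ such that
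\[
\Hs(Z)\le|\gamma(\ell)-\gamma(0)|+Ca^2/\ell
\]
and $Z\cup\{\gamma(-\ell),\gamma(2\ell)\}$ covers $\cB_{1+a}(\gamma([0,\ell]))$.
\end{lemma}
\begin{proof}
Put $e=v/|v|$ and $K=42\sqrt n$. Let $u_1,\dots,u_{2n-2}$ be the vectors of an orthonormal basis of $e^\perp$ together with their opposites. Let $Z$ pass successively through $\gamma(0),q_1,\dots,q_{2n-2},\gamma(\ell)$, where
\[
q_j=o+\frac{j\ell}{2n-1}\,v+Kau_j .
\]
If $c_1$ is small, every link of $Z$ has component at least $\ell/(8n)$ along $e$ and component at most $2Ka$ in $e^\perp$. So its length exceeds its component along $e$ by at most $Ca^2/\ell$. Summing gives the length bound.

Let $x\in\gamma([0,\ell])$ and $|\nu|=1$. If $\ell|\ip v\nu|\ge11a$, then one of the points $q=\gamma(-\ell)$, $q=\gamma(2\ell)$ satisfies $\ip{q-x}\nu\ge9a$. Otherwise $|\ip e\nu|\le22a/\ell\le1/2$. Then $\ip{u_j}\nu\ge1/(2\sqrt n)$ for some $j$, and $\ip{q_j-x}\nu\ge21a-11a-a=9a$. All these points lie in $\cB_{3\ell}(x)$, so Lemma~\ref{cover} applies with $\rho=3\ell$ and $h=9a$.
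\end{proof}

\subsection{Tight sets}

In this subsection $\Sigma$ is tight, with a set $P$ of at most $p$ terminals. The first lemma is a uniform version of the upper Ahlfors bound of~\cite{PS}; compare the estimate for Steiner trees in~\cite{CPT}.

\begin{lemma}\label{ahlfors}
For all $x\in\R^n$ and $t\le c$ one has $\Hs(\Sigma\cap B_t(x))\le Ct$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ meets $B_t(x)$. Put $H(s)=\Hs(\Sigma\cap B_s(x))$ and $N(s)=\sharp(\Sigma\cap\partial B_s(x))$. Let $s\in(t,2t)$ be such that $N(s)<\infty$. Replace $\Sigma\cap B_s(x)$ by the cross $\Cr(x,2t)$ together with the continuum of Remark~\ref{grid} through $x$, $\Sigma\cap\partial B_s(x)$ and $P\cap B_s(x)$. Tightness gives
\[
H(s)\le C_1t\bigl(1+N(s)^{1-1/n}\bigr).
\]
Put $\varphi=H/(2C_1t)$ and suppose that $\varphi(t)\ge1$. Then $\varphi\le N^{1-1/n}$ on $(t,2t)$. By~\eqref{coarea}, $\varphi'\ge\varphi^{n/(n-1)}/(2C_1t)$ almost everywhere in $(t,2t)$. So the nonincreasing positive function $\varphi^{-1/(n-1)}$ drops by at least $1/(2(n-1)C_1)$ on this interval. Hence $\varphi(t)\le(2(n-1)C_1)^{n-1}$.
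\end{proof}

\begin{definition}
Let $z\in\Sigma$ and $0<t\le\eta\le c$. The radius $t$ is \emph{$\eta$-stable} at $z$ if for every $x\in\Sigma$ with $\eta t\le|x-z|\le t$ there is $q\in\Sigma$ such that
\[
2t\le|q-z|\le\eta\qquad\text{and}\qquad\left|\frac{x-z}{|x-z|}-\frac{q-z}{|q-z|}\right|\le\eta .
\]
\end{definition}

The next lemma is a uniform version of the replacement argument of~\cite{GT}.

\begin{lemma}\label{stable}\leavevmode
\begin{enumerate}
\item All sufficiently small radii are $\eta$-stable at $z$. At most $C(\eta)$ of the radii $2^{-k}\le\eta$ are not.
\item Let $t$ be $\eta$-stable at $z$. Let $\Sigma'$ be a continuum that contains $P\cup\{z\}$ and coincides with $\Sigma$ outside $\cB_t(z)$. Then $\Hs(\Sigma)\le\Hs(\Sigma')+C\eta t$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For each unstable radius $t$ choose a point $x_t$ that violates the definition. If $t$ and $t'$ are unstable and $t'\le\eta t/2$, then $2t'\le|x_t-z|\le\eta$. So the unit vectors pointing from $z$ to $x_t$ and to $x_{t'}$ are more than $\eta$ apart. An $\eta$-separated subset of the unit sphere has at most $C(\eta)$ points, and both claims follow.

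2. It suffices to show that $\Sigma'\cup\Cr(z,4\eta t)$ covers $\cB_1(x)$ for every $x\in\Sigma\cap\cB_t(z)$. This is clear if $|x-z|<\eta t$. Otherwise take $q$ from the definition; note that $q\in\Sigma'$. Put $\lambda=|x-z|/|q-z|\le1/2$ and $x'=z+\lambda(q-z)$, so that $|x-x'|\le\eta t$. Let $|y-x|\le1$ and $|y-q|>1$. By~\eqref{stewart},
\[
(1-\lambda)\bigl(|y-z|^2-1\bigr)\le|y-x'|^2-1+\lambda|q-z|^2\le3\eta t+\eta t .
\]
Hence $|y-z|\le1+4\eta t$, and the cross covers $y$.
\end{proof}

The following corollary is known for minimizers~\cite{PS} and for local minimizers~\cite{GT}.

\begin{corollary}\label{loops}
A tight set has no loops. For any root $z$ and any $t\le c$ one has $\Hs(\Gamma_t)\le Ct$ and $\sharp\Pi_t\le C$.
\end{corollary}
\begin{proof}
Suppose that $\Sigma$ contains a loop. Choose on it a point $z\notin P$ with $\Hs(\Sigma\cap B_t(z))=2t+o(t)$. The loop meets every small sphere about $z$ at least twice. By~\eqref{coarea} there are arbitrarily small $t$ for which $\Sigma\cap\partial B_t(z)$ consists of exactly two points $A$ and $B$. These points are joined by the part of the loop outside $B_t(z)$. Replacing $\Sigma\cap B_t(z)$ by $[Az]$ gives a continuum that is shorter by at least $t$. For small $\eta$ this contradicts Lemma~\ref{stable}.

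The set $\cB_{2t}(z)$ contains $\Gamma_t$. It also contains $\sharp\Pi_t$ disjoint arcs of $\Sigma$ of length $t$. Both bounds now follow from Lemma~\ref{ahlfors}.
\end{proof}

\section{Finite sets}\label{finite}

Throughout this section $M$ is finite and $\Sigma$ is a shortest continuum that contains $P$ and covers $M$. We assume that $\Sigma$ is not a point. For each $y\in M$ choose a nearest point $x_y\in\Sigma$ and call it \emph{marked}. The set $\Sigma$ is tight, and it is a Steiner tree for the terminals and the marked points.

Put $f=f_\Sigma$. Then $f=0$ at branching points, $|f|=1$ at endpoints, and $|f|\le1$ everywhere. For $A\subset\Sigma$ let
\[
\mu(A):=\sum_{x\in A\setminus P}|f(x)| .
\]
The goal of the section is the following estimate, which does not depend on $\sharp M$.

\begin{proposition}\label{apriori}
The number of branching points of $\Sigma$ and the quantity $\mu(\Sigma)$ are at most $C(1+\Hs(\Sigma))$.
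\end{proposition}

\subsection{The support inequality}

\begin{lemma}\label{margin}
Let $T$ be a polygonal tree with finitely many terminals, let $x\in T$ and let $0<\theta\le1$. Suppose that either $\theta=1$, or $x$ is a non-terminal point of order two with $|f_T(x)|\le\theta$. Then for small $a>0$ one can change $T$ inside $B_{Ca/\theta}(x)$ so that the result is a continuum which contains the terminals, covers $\cB_{1+a}(x)$ and has length at most $\Hs(T)+C\theta a$.

How small $a$ has to be depends only on $n$, $\theta$ and a lower bound for the lengths of terminal-free segments issuing from $x$.
\end{lemma}
\begin{proof}
If $\theta\ge c_1/2$, add $\Cr(x,a)$. Otherwise put $\ell=a/(2\theta)$ and parametrize $T$ near $x$ by arc length so that $x=\gamma(\ell/2)$. On $[-\ell,2\ell]$ the curve $\gamma$ is within $3\theta\ell/2\le a$ of the affine function that parametrizes its first segment. Also $a\le c_1\ell$, and $\ell^2\le a$ when $a\le4\theta^2$. Replace $\gamma([0,\ell])$ by the line $Z$ of Lemma~\ref{wiggle}. The length grows by at most $Ca^2/\ell=2C\theta a$.
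\end{proof}

\begin{lemma}\label{support}
For all $x\in\Sigma\setminus P$ and $q\in\Sigma$,
\[
\ip{f(x)}{x-q}\ge-C\,|f(x)|\,|x-q|^2 .
\]
\end{lemma}
\begin{proof}
We may assume that $f(x)\ne0$ and $q\ne x$. Subdivide the segments of $\Sigma$ at the terminals and the marked points. For small $h>0$ move the point $x$, together with the ends of the adjacent segments, to $x_h=x+h(x-q)$. The new tree has length $\Hs(\Sigma)+h\ip{f(x)}{x-q}+O(h^2)$.

Only points $y\in M$ with $x_y=x$ and $|y-x|=1$ can become uncovered. For such $y$ we have $|y-q|\ge1$, that is, $2\ip{y-x}{q-x}\le|q-x|^2$. Hence $|y-x_h|\le1+h|q-x|^2$. Apply Lemma~\ref{margin} at $x_h$ with $a=h|q-x|^2$ and $\theta=\min(1,2|f(x)|)$. For small $h$ this affects no other marked point, so the result covers $M$. By minimality,
\[
0\le h\ip{f(x)}{x-q}+Ch|f(x)|\,|q-x|^2+O(h^2).
\]
Divide by $h$ and let $h\to0$.
\end{proof}

We use this inequality through an almost monotone quantity. For a polygonal arc $\gamma$ parametrized by arc length, put
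\begin{equation}\label{G}
G_s(t\pm):=\int_s^t|\gamma'(\sigma)-\gamma'(t\pm)|^2\,d\sigma=2(t-s)-2\ip{\gamma'(t\pm)}{\gamma(t)-\gamma(s)} .
\end{equation}
The second expression shows that $G_s$ is constant on every segment of $\gamma$, and that its jumps are
\begin{equation}\label{jump}
G_s(t+)-G_s(t-)=2\ip{\gamma'(t-)-\gamma'(t+)}{\gamma(t)-\gamma(s)} .
\end{equation}

\subsection{Curvature of a chain}

A \emph{chain} is an arc of $\Sigma$ whose interior contains no terminals and no branching points.

\begin{proposition}\label{chain}
The interior of a chain of length $l_0$ has $\mu$-measure at most $C(1+l_0)$.
\end{proposition}

Let $\gamma\colon[0,l_0]\to\Sigma$ parametrize the chain by arc length. In this subsection all intervals lie in $(0,l_0)$. They may contain either of their ends and may be single points. We write
\[
f(t):=f(\gamma(t))=\gamma'(t-)-\gamma'(t+),\qquad \mu(J):=\sum_{t\in J}|f(t)|,\qquad \osc J:=\diam\{\gamma'(t\pm):t\in J\},
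\]
and we denote by $S(s,s')=(\gamma(s')-\gamma(s))/(s'-s)$ the slope of a chord. By Lemma~\ref{support} and~\eqref{jump}, the jump of $G_s$ at $t$ is at least $-C|f(t)|(t-s)^2$.

\begin{lemma}\label{centre}
Let $U=(b-\rho,b+\rho)$. Suppose that $|\gamma(t)-o-tv|\le\alpha\rho$ on $U$, where $o,v\in\R^n$ and $|v|\le1$. Then
\[
|\gamma'(b\pm)-v|\le C\bigl(\alpha+\rho+\sqrt{\rho\,\mu(U)}\bigr).
\]
\end{lemma}
\begin{proof}
The left-hand side is at most $2$, so we may assume that $\alpha+\rho\le c$. Put $\ell=2\rho/3$, $s=b-\rho/3$, $W=[s,s+\ell]$ and $a=(\alpha+\rho)\rho$. Then $\ell^2\le a\le c\ell$. Let $A=\gamma(s)$ and $B=\gamma(s+\ell)$.

The arc $\gamma(W)$ lies within $2a$ of $[AB]$. By~\eqref{chord} it can be replaced by $[AB]$ and two crosses. Hence $\ell\le|AB|+Ca\le|v|\ell+Ca$, and so $|v|\ge1/2$. Now $\gamma(W)$ can also be replaced by the line of Lemma~\ref{wiggle}, which gives $\ell-|AB|\le Ca^2/\ell$.

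The mean $w=(B-A)/\ell$ of $\gamma'$ over $W$ satisfies $|w-v|\le2a/\ell$ and
\[
\int_W|\gamma'-w|^2=\ell(1-|w|^2)\le2(\ell-|AB|).
\]
Therefore
\[
E:=\int_W|\gamma'-v|^2\le Ca^2/\ell\le C(\alpha+\rho)^2\rho .
\]
For $t\in(b,s+\ell)$ the bound on the jumps gives $G_s(b\pm)\le G_s(t)+C\rho^2\mu(U)$. By~\eqref{G}, the mean of $G_s(t)$ over these $t$ is at most $CE$. Hence
\[
\frac\rho3\,|\gamma'(b\pm)-v|^2\le2G_s(b\pm)+2E\le CE+C\rho^2\mu(U).\qedhere
\]
\end{proof}

Let $\Lambda$ be the least number in $[1,\infty)$ such that
\begin{equation}\label{Lambda}
\mu(J)\le\Lambda\bigl(\osc J+\Lambda|J|\bigr)\qquad\text{for all intervals }J .
\end{equation}
It exists because $\gamma$ has finitely many corners and $|f(t)|\le\osc J$ for $t\in J$. None of the constants $C,c$ below depends on $\Lambda$. For a linear subspace $V\subset\R^n$ define the measure
\[
m_V(J):=\sum_{t\in J}|\pi_Vf(t)|+\Lambda|J| .
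\]
We will bound $\mu$ in terms of $m_V$ by downward induction on $\dim V$. The next lemma says that where the tangent oscillates much more than $m_V$ can account for, one further direction is under control.

\begin{lemma}\label{direction}
There is $\eps=\eps(n)\in(0,1)$ with the following property. Let $J$ be a compact interval with $\theta:=\osc J>0$ and $m_V(J)\le\eps\theta$. Then $J$ has an end $\tau$ for which the following holds. If $U=(\tau-\rho,\tau+\rho)$ and the interval $J'=J\cup U$ satisfies
\begin{equation}\label{extend}
\osc J'\le2\theta,\qquad m_V(J')\le\eps\theta,
\end{equation}
then $m_{V'}(U)\le C\theta$ for some subspace $V'$ of dimension $\dim V+1$.
\end{lemma}
\begin{proof}
By~\eqref{Lambda}, any interval $J'$ satisfying~\eqref{extend}, in particular $J$ itself, has
\begin{equation}\label{errors}
|J'|\le\eps\theta,\qquad |J'|\,\mu(J')\le\Lambda|J'|\bigl(\osc J'+\Lambda|J'|\bigr)\le3\eps\theta^2 .
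\end{equation}
So on its subintervals the bound of Lemma~\ref{centre} takes the form $C(\alpha+\sqrt\eps\,\theta)$.

\emph{Step 1: the choice of $\tau$.} For an end $\tau$ of $J$ put
\[
\mathcal S_\tau=\{S(s,\tau):s\in J\setminus\{\tau\}\}\cup\{\gamma'(\tau-),\gamma'(\tau+)\}.
\]
We claim that $\diam\mathcal S_\tau\ge\delta\theta$ for at least one end $\tau$, where $\delta=\delta(n)>0$ is small. If $J$ is a point, then $\diam\mathcal S_\tau=\theta$. Let $J=[a,b]$ with $a<b$, and suppose that the claim fails. The vector $v=S(a,b)$ belongs to both $\mathcal S_a$ and $\mathcal S_b$, so all their elements are within $\delta\theta$ of $v$.

Every $t\in(a,b)$ is the centre of a subinterval of $J$ that has an end $\tau\in\{a,b\}$. On this subinterval $|\gamma(s)-\gamma(\tau)-(s-\tau)v|\le\delta\theta|s-\tau|$. Lemma~\ref{centre} with $\alpha=2\delta\theta$ gives
\[
|\gamma'(t\pm)-v|\le C(\delta+\sqrt\eps)\,\theta\le\theta/3
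\]
if $\delta$ and $\eps$ are small. The same bound holds at $t=a$ and $t=b$ by assumption. This contradicts $\osc J=\theta$. We now fix $\delta$ and $\tau$.

\emph{Step 2: two long chords with different slopes.} Let $U$ and $J'$ be as in the statement. Call a pair $s,s'$ in the closure of $J'$ \emph{long} if
\[
|s-s'|\ge\max(\rho,\ |s-\tau|,\ |s'-\tau|).
\]
Let $\Delta$ be the diameter of the set of slopes of long pairs, and let $v=S(\tau-\rho,\tau+\rho)$. The pairs $(\tau-\rho,s)$ with $s\in[\tau,\tau+\rho]$ and the pairs $(s,\tau+\rho)$ with $s\in[\tau-\rho,\tau]$ are long. Hence on $U$ the curve $\gamma$ is within $2\Delta\rho$ of the affine function with slope $v$ that agrees with it at $\tau\pm\rho$.

We compare the elements of $\mathcal S_\tau$ with $v$. Lemma~\ref{centre}, applied with radius $\rho/2$, gives $|\gamma'(t\pm)-v|\le C(\Delta+\sqrt\eps\,\theta)$ for $|t-\tau|\le\rho/2$. The same bound follows for $S(s,\tau)$ with $|s-\tau|\le\rho/2$. If $\rho/2\le|s-\tau|\le\rho$, then $|S(s,\tau)-v|\le8\Delta$. If $|s-\tau|\ge\rho$, then the pair $(s,\tau)$ is long and $|S(s,\tau)-v|\le\Delta$.

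Thus $\delta\theta\le C(\Delta+\sqrt\eps\,\theta)$. For small $\eps$ there are therefore two long pairs whose slopes differ by a vector $w$ with $|w|\ge c\theta$.

\emph{Step 3: the new direction.} Let $(s,s')$ be a long pair and put $T=|s-s'|$. For $t\in U$ we have $|t-s|\le\min(2T,|J'|)$, so $|G_s(t\pm)|\le8T\theta^2$ by~\eqref{G}. By~\eqref{jump}, the sum
\[
\sum_{t\in U}\ip{f(t)}{\gamma(t)-\gamma(s)}
\]
is half the increment of $G_s$ over $U$, so it is at most $8T\theta^2$. By Lemma~\ref{support} and~\eqref{errors}, its negative terms have total size at most $CT|J'|\mu(J')\le CT\theta^2$. Hence the absolute values of all its terms sum to at most $CT\theta^2$. The same is true with $s'$ in place of $s$. Subtracting and dividing by $T$, we get $\sum_{t\in U}|\ip{f(t)}{S(s,s')}|\le C\theta^2$. Consequently
\[
\sum_{t\in U}|\ip{f(t)}w|\le C\theta^2 .
\]
Slopes are averages of $\gamma'$, so $|\pi_Vw|\le m_V(J')\le\eps\theta$. For small $\eps$ the vector $w'=w-\pi_Vw$ thus satisfies $|w'|\ge c\theta$, and
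\[
\sum_{t\in U}|\ip{f(t)}{w'}|\le C\theta^2+\eps\theta\,m_V(U)\le C\theta^2 .
\]
Take $V'=V+\R w'$ and use $|\pi_{V'}f|\le|\pi_Vf|+|\ip f{w'}|/|w'|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
We show that for $k=n,n-1,\dots,0$ there is a constant $A_k=A_k(n)$ such that
\begin{equation}\label{induction}
\mu(I)\le A_k\bigl(m_V(I)+\osc I\bigr)
\end{equation}
for all open intervals $I$ and all subspaces $V$ of dimension $k$. For $k=n$ take $A_n=1$. Assume~\eqref{induction} in dimension $k+1$, and fix $I$ and a subspace $V$ of dimension $k$. In the situation of Lemma~\ref{direction} the induction hypothesis gives $\mu(U)\le B_0\theta$, where $B_0=(C+2)A_{k+1}$. Put $B=B_0+4$.

Call an interval $J\subset I$ \emph{final} if $\mu(J)\le2B\osc J$ and, in addition, either $\osc J\le2m_V(J)/\eps$ or $J$ has a common end with $I$. We claim that every corner $t\in I$ lies in a final interval.

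Start from $J=\{t\}$, for which $\mu(J)=\osc J>0$. Suppose that we have a compact interval $J\subset I$ containing $t$ with $\mu(J)\le B\theta$, where $\theta=\osc J$. If $m_V(J)\ge\eps\theta$, then $J$ is final. Otherwise take $\tau$ from Lemma~\ref{direction}. Let $\rho$ be the largest radius such that $U\subset I$ and~\eqref{extend} holds. It exists, because these conditions hold for small radii and pass to increasing unions. Put $J^+=(J\cup\overline U)\cap I$. Each end of $U$ contributes at most $\osc J^+$ to $\mu(J^+)$, so
\begin{equation}\label{grow}
\mu(J^+)\le(B+B_0)\theta+2\osc J^+=(2B-4)\theta+2\osc J^+\le2B\osc J^+ .
\end{equation}
There are three cases.
\begin{itemize}
\item $J^+$ has a common end with $I$. Then it is final.
\item $J^+$ is a compact subinterval of $I$ and $\osc J^+\le2\theta$. Since $\rho$ is maximal, $m_V(J^+)\ge\eps\theta$. So $J^+$ is final.
\item $J^+$ is a compact subinterval of $I$ and $\osc J^+>2\theta$. Then~\eqref{grow} gives $\mu(J^+)\le B\osc J^+$, and we repeat the step with $J^+$ in place of $J$.
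\end{itemize}
The oscillation never exceeds $2$, so the process stops. This proves the claim.

Take an inclusion-minimal family of final intervals that covers the corners in $I$. No point belongs to three of these intervals, and at most two of them have a common end with $I$. Hence
\[
\mu(I)\le2B\bigl(4m_V(I)/\eps+2\osc I\bigr),
\]
which proves~\eqref{induction}.

Now take $V=\{0\}$. Allowing for the two ends of an interval, we obtain $\mu(J)\le C_*(\osc J+\Lambda|J|)$ for all intervals $J$, where $C_*=A_0+2$. Thus~\eqref{Lambda} holds with $\max(C_*,\sqrt{C_*\Lambda})$ in place of $\Lambda$. Since $\Lambda$ is minimal, $\Lambda\le C_*$. Therefore $\mu((0,l_0))\le C_*(2+C_*l_0)$.
\end{proof}

\subsection{The number of branching points}

\begin{lemma}\label{flat}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Let $\gamma\colon[0,2\ell]\to\Sigma$ be an arc parametrized by arc length. Let $\Gamma$ be the union of $\gamma((0,2\ell))$ and all \emph{side branches}, that is, all components of $\Sigma\setminus\gamma([0,2\ell])$ attached at interior points of the arc. Suppose that
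\[
\Gamma\cap P=\emptyset,\qquad \Hs(\Gamma)\le|\gamma(2\ell)-\gamma(0)|+\kappa\ell,\qquad \ell\,\mu(\Gamma)\le\kappa .
\]
Then $\gamma(\ell)$ is not a branching point.
\end{lemma}
\begin{proof}
Put $q=\gamma(0)$ and let $e$ be the unit direction of $\gamma(2\ell)-q$. The side branches have total length at most $\kappa\ell$, and $\int_0^{2\ell}|\gamma'-e|^2\le2\kappa\ell$.

Consider the jumps of $G_0$. At a point $x=\gamma(t)$ of order two the jump is $2\ip{f(x)}{x-q}$. Suppose instead that a side branch $T$ leaves $\gamma(t)$ in the unit direction $w$. Then $\gamma'(t-)-\gamma'(t+)=w$. By~\eqref{jump} and by~\eqref{maxwell} for $\overline T$, the jump equals
\[
2\ip w{\gamma(t)-q}=2\sum_{x\in T}\ip{f(x)}{x-q}-2\Hs(T).
\]
By Lemma~\ref{support}, the negative jumps have total size at most $C\ell^2\mu(\Gamma)+2\kappa\ell\le C\kappa\ell$. So $G_0(\ell\pm)\le G_0(t)+C\kappa\ell$ for $t\in(\ell,2\ell)$. The mean of $G_0(t)$ over these $t$ is at most $C\kappa\ell$. Hence
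\[
\ell\,|\gamma'(\ell\pm)-e|^2\le2G_0(\ell\pm)+4\kappa\ell\le C\kappa\ell .
\]
At a branching point $|\gamma'(\ell-)-\gamma'(\ell+)|=1$, which is impossible for small $\kappa$.
\end{proof}

\begin{lemma}\label{count}
Let $0<\rho\le1$, and suppose that
\begin{equation}\label{small}
\rho\,\mu(D_\rho(z))\le\kappa\qquad\text{for all }z\in\Sigma .
\end{equation}
Then for every $z\in\Sigma$ the number of branching points in $D_{2\rho}(z)$ and the quantity $\mu(D_{2\rho}(z))$ are at most a constant $C_2=C_2(n,p)$.
\end{lemma}
\begin{proof}
Fix a root $z$. A small $\eta\le1/32$ and a large integer $K\ge2$, depending only on $n$ and $p$, will be chosen below. In this proof $t$ ranges over integer powers of $2$.

\emph{Step 1: most scales are good.} Call $t\le\eta/2$ \emph{regular} if $2t$ is $\eta$-stable at $z$ and no terminal $x$ satisfies $\eta t<d(z,x)\le2t$. By Lemma~\ref{stable}, all but $C(\eta)$ of the numbers $t\le\eta/2$ are regular.

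Let $t$ be regular, and let $Y\subset\cB_{2t}(z)$ be a continuum containing $\Pi_t\cup\{z\}$. Replace $\Gamma_t$ by $Y$ together with the segments from $z$ to the terminals in $\Gamma_t$. Lemma~\ref{stable} gives
\begin{equation}\label{replace}
\Hs(\Gamma_t)\le\Hs(Y)+C\eta t .
\end{equation}
In particular $\Hs(\Gamma_t\setminus Y_t)\le C\eta t$.

If $2t$ is regular, then every $x\in\Pi_t$ has a descendant in $\Pi_{2t}$. Indeed, otherwise $\Gamma_{2t}\setminus Y_{2t}$ would contain an arc of length $t$ starting at $x$, which is impossible for small $\eta$. So $\sharp\Pi_{2t}\ge\sharp\Pi_t$ whenever $2t$ is regular. Also $\sharp\Pi_t\le C$ by Corollary~\ref{loops}. Hence $\sharp\Pi_{2t}\ne\sharp\Pi_t$ for at most $C(\eta)$ values $t\le\eta/4$.

Call $t$ \emph{good} if $4t\le\rho$, the numbers $2^jt$ with $-K\le j\le3$ are all regular, and $\sharp\Pi_{2^jt}$ is the same for all these $j$. At most $C(\eta,K)$ numbers $t\le2\rho$ are not good.

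\emph{Step 2: if $t$ is good, then no branching point $x$ satisfies $t\le d(z,x)\le2t$.} Put $R=8t$, $t_0=2^{-K}t$ and $N=\sharp\Pi_R$. Let $\gamma_1,\dots,\gamma_N\colon[0,R]\to\Sigma$ be the arcs from $z$ to the points of $\Pi_R$. Each of the $N$ points of $\Pi_{t_0}$ has a descendant in $\Pi_R$. So the arcs $\gamma_i([t_0,R])$ are disjoint, and $\Hs(Y_R)\ge N(R-t_0)$.

Apply~\eqref{replace} at the scale $R$, taking for $Y$ the union of $\{z\}$ and the segments from $z$ to the points $\gamma_i(R)$. We get
\begin{equation}\label{straight}
\Hs(\Gamma_R\setminus Y_R)+\sum_{i=1}^N\bigl(R-|\gamma_i(R)-z|\bigr)\le C(\eta+2^{-K})\,t\le\kappa t/4 ,
\end{equation}
where the last inequality is our choice of $\eta$ and $K$.

Suppose that a branching point $x$ satisfies $t\le d(z,x)\le2t$. Either $x\in Y_R$, or $x$ lies in a component of $\Gamma_R\setminus Y_R$, whose length is at most $t/2$. In both cases some point $\gamma_i(\tau)$ with $t/2\le\tau\le2t$ is a branching point.

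Consider the arc $\gamma_i([\tau/2,3\tau/2])$, for which $\ell=\tau/2\in[t/4,t]$. Its side branches lie in $\Gamma_R\setminus Y_R$. By the triangle inequality, its length exceeds its chord by at most $R-|\gamma_i(R)-z|$. So~\eqref{straight} gives the second hypothesis of Lemma~\ref{flat}. The points of the corresponding set $\Gamma$ have $d$-distance from $z$ between $t/4$ and $4t$. Hence the first hypothesis follows from the regularity of $R$, and the third from~\eqref{small}. This contradicts Lemma~\ref{flat}.

\emph{Step 3: counting.} Let $X_0$ be the set of branching points on an arc of length at most $2\rho$, viewed as a subset of $\R$. Steps~1 and~2 hold for every root. So for each $x\in X_0$ the distances from $x$ to the other points of $X_0$ lie in at most $m$ intervals $[t,2t)$, where $m=m(n,p)$.

We claim that $\sharp X_0\le8^m$. Suppose not. Given $X_j$, split its convex hull into eight equal intervals, and let $X_{j+1}$ be the most populous of the corresponding parts of $X_j$. Then $\sharp X_m\ge2$. A point $x\in X_m$ has, for each $j=0,\dots,m$, a point of $X_j$ at distance between $\frac12\diam X_j$ and $\diam X_j$. These $m+1$ distances lie in different intervals $[t,2t)$, a contradiction.

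Thus every arc in $D_{2\rho}(z)$ starting at $z$ contains at most $8^m$ branching points. Since all points have order at most three, $D_{2\rho}(z)$ contains at most $C$ branching points. These points, the terminals and $z$ divide $D_{2\rho}(z)$ into at most $C$ chains of length at most $2$. By Proposition~\ref{chain} and the bound $|f|\le1$ at the ends of the chains, $\mu(D_{2\rho}(z))\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Condition~\eqref{small} holds for small $\rho$, because $\mu(\Sigma)<\infty$. If it holds for $\rho$ and $2\rho\le\min(1,\kappa/C_2)$, then by Lemma~\ref{count} it holds for $2\rho$. So it holds for some $\rho\in[c,1]$.

Take a maximal $\rho$-separated set in $(\Sigma,d)$. If it has more than one point, then the open $d$-balls of radius $\rho/2$ about its points are disjoint and have length at least $\rho/2$. So it has at most $1+2\Hs(\Sigma)/\rho$ points. The sets $D_{2\rho}$ about these points cover $\Sigma$, and Lemma~\ref{count} finishes the proof.
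\end{proof}

\section{Results for arbitrary compact sets}\label{results}

\begin{proof}[Proof of Theorem~\ref{value}]
First let $M$ be finite. Then $L$ is Lipschitz with constant $\sharp M$, since one can add a short segment towards each point of $M$. We claim that for every $r$ and all sufficiently small $a>0$,
\begin{equation}\label{derivative}
L(r-a)\le L(r)+C\bigl(1+L(r)/r\bigr)a .
\end{equation}
By scaling we may assume that $r=1$. Let $\Sigma$ be as in Section~\ref{finite}. Dilate $\Sigma$, $M$ and $P$ by the factor $1/(1-a)$. Now each point of $M$ is within $1+2a$ of its marked point. If $\Sigma$ is a point, add a cross of size $2a$.

Otherwise apply Lemma~\ref{margin}, with $2a$ in place of $a$, at every marked point $x$. Take $\theta=1$ at terminals, endpoints and branching points, and $\theta=\max(|f(x)|,1/\sharp M)$ elsewhere. For small $a$ the changes take place in disjoint balls. By Proposition~\ref{apriori}, the sum of all the numbers $\theta$ is at most $C(1+L(1))$. The new continuum covers the dilated set $M$, and scaling back gives~\eqref{derivative}.

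It follows that $L'\ge-C(L+r)/r$ almost everywhere. So $r^C(L(r)+r)$ is nondecreasing.

For a general $M$ take increasing finite subsets $M_k\subset M$ with dense union, and let $L_k\le L$ be the corresponding functions. Fix $r$. The optimal continua for $M_k$ are uniformly bounded. A limit $\Sigma$ of a subsequence contains $P$ and satisfies $\mathrm F_M(\Sigma)\le r$. By Go\l\k{a}b's theorem $L_k(r)\to L(r)$, and the monotonicity passes to the limit.
\end{proof}

\begin{lemma}\label{stability}
There is $t=t(n)\in(0,1)$ with the following property. Let $\Sigma$ be tight with $P=\emptyset$, let $z\in\Sigma$ be a root, and let $0<\delta\le1$. If a continuum $\widetilde\Gamma$ contains $\Pi_t$ and $\Gamma_t\subset\cB_\delta(\widetilde\Gamma)$, then
\[
\Hs(\Gamma_t)\le\Hs(\widetilde\Gamma)+C\delta .
\]
\end{lemma}
\begin{proof}
Let $L$ be the function of Theorem~\ref{value} for the compact set $\cB_1(\Gamma_t)$ and the terminals $\Pi_t$. By Corollary~\ref{loops}, $\sharp\Pi_t\le C(n)$ and $L(1)\le\Hs(\Gamma_t)\le Ct$.

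Let $\Gamma'$ attain $L(1)$. It covers $\cB_1(z)$, so $z$ lies in its convex hull; otherwise $z+\nu$ would be uncovered for a separating unit vector $\nu$. Hence $\Gamma'\subset\cB_{Ct}(z)$. For small $t$ the continuum $(\Sigma\setminus\Gamma_t)\cup\Gamma'$ is thus a competitor in the definition of tightness, and so $L(1)=\Hs(\Gamma_t)$.

On the other hand, $L(1+\delta)\le\Hs(\widetilde\Gamma)$. Theorem~\ref{value} gives
\[
L(1)\le L(1+\delta)+C\delta\bigl(1+L(1+\delta)\bigr)\le L(1+\delta)+C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Remark~\ref{scaling} we may assume that $\Sigma$ is tight with $P=\emptyset$, and prove the statement with $r=1$. By Corollary~\ref{loops}, $\Sigma$ has no loops. Take $t$ from Lemma~\ref{stability}, fix a root $z$, and put $\Omega_z=\{x\in\Sigma:d(z,x)<t\}$.

\emph{Vertices.} Let $x_1,\dots,x_k\in\Gamma_t\setminus\{z\}$ be distinct endpoints of $\Sigma$, that is, points without strict descendants. Let $x_i'\ne x_i$ be an ancestor of $x_i$, and let $T_i$ be the set of descendants of $x_i'$. As $x_i'\to x_i$, the compact sets $T_i$ decrease to $\{x_i\}$. So we can choose them disjoint and contained in $\Gamma_t\setminus\Pi_t$.

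For $\delta<\min_i d(x_i,x_i')$, delete from each $T_i$ the points that have no descendant at $d$-distance $\delta$ from them. What remains of $\Gamma_t$ is a continuum $\widetilde\Gamma\supset\Pi_t$. Every deleted point has an ancestor in $\widetilde\Gamma$ within distance $\delta$. From each $T_i$ we have deleted length at least $\delta$, namely the end of the arc from $x_i'$ to its farthest descendant. Lemma~\ref{stability} gives $k\delta\le C\delta$.

Every point of $\Gamma_t$ lies on the arc from $z$ to its farthest descendant in $\Gamma_t$. This descendant is an endpoint of $\Sigma$ or a point of $\Pi_t$. So $\Gamma_t$ is a union of at most $C$ arcs starting at $z$, and $\Omega_z$ contains at most $C$ vertices of $\Sigma$. Finitely many sets $\Omega_z$ cover $\Sigma$. Hence $\Sigma$ has finitely many endpoints and is a finite tree.

\emph{Curvature.} Let $\gamma_j\colon[0,l_j]\to\Sigma$ be the edges, parametrized by arc length. Take smooth vector functions $X_j$ with $|X_j|\le1$, compactly supported in $\gamma_j^{-1}(\Omega_z)\cap(0,l_j)$. Replacing each $\gamma_j$ by $\gamma_j+\delta X_j$ turns $\Gamma_t$ into a continuum $\widetilde\Gamma$ as in Lemma~\ref{stability}, and
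\[
\Hs(\widetilde\Gamma)\le\Hs(\Gamma_t)+\delta\sum_j\int\ip{\gamma_j'}{X_j'}+O(\delta^2).
\]
Letting $\delta\to0$, we get $\sum_j\int\ip{\gamma_j'}{X_j'}\ge-C$. The same holds for $-X_j$. So the total variation of the tangents within $\Omega_z$ is at most $C$.

\emph{Items 1 and 2.} Take a maximal $(t/2)$-separated set $Z$ in $(\Sigma,d)$. The sets $\Omega_z$ with $z\in Z$ cover $\Sigma$. If $\sharp Z>1$, then the open $d$-balls of radius $t/4$ about the points of $Z$ are disjoint and have length at least $t/4$. So $\sharp Z\le1+4\Hs(\Sigma)/t$, which proves item~1. If $\Omega_z$ meets $B_1(x)$, then the small ball about $z$ lies in $B_3(x)$. By Lemma~\ref{ahlfors}, $\Hs(\Sigma\cap B_3(x))\le C$. So this happens for at most $C$ points $z\in Z$, which proves item~2.

\emph{Item 3.} The derivative of an edge $\gamma$ has bounded variation, so it has one-sided limits $\gamma'(s\pm)$ at all points, including the ends. These limits are unit vectors and are the one-sided derivatives of $\gamma$. Moreover, $\gamma'(\sigma\pm)\to\gamma'(s+)$ as $\sigma\downarrow s$, and $\gamma'(\sigma\pm)\to\gamma'(s-)$ as $\sigma\uparrow s$.

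\emph{Item 4.} Suppose that two arcs $\beta_1,\beta_2$ issuing from a point $z$, parametrized by arc length, make an angle less than $2\pi/3$. For small $s$ replace $\beta_1([0,s])\cup\beta_2([0,s])$ by a Steiner tree for $z,\beta_1(s),\beta_2(s)$. This saves at least $\omega s$, where $\omega>0$ does not depend on $s$. For small $\eta$ this contradicts Lemma~\ref{stable}.
\end{proof}

\section{Sharpness}\label{sharp}

In both examples $\Hs(\Sigma)/r\to\infty$ as $k\to\infty$, and $\R^2$ is a coordinate plane in $\R^n$.

\begin{example}
Let $M=\{1,\dots,2k\}\times\{0,1\}$ and $r=1/100$. For large $k$, every minimizer $\Sigma$ has at least $c\,\Hs(\Sigma)/r$ branching points.
\end{example}
\begin{proof}
The set $M$ consists of the vertices of $k$ unit squares. The vertices of each square can be joined by a tree of length $1+\sqrt3$, and consecutive squares by a unit segment. So $\Hs(\Sigma)\le(2+\sqrt3)k$.

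If $\Sigma$ has $b$ branching points, then it has $2b+1$ edges. For each of the $4k$ points of $M$ choose a nearest point of $\Sigma$ and an edge containing it. The chosen points are at least $0.98$ apart, so an edge with $j$ of them has length at least $0.98(j-1)$. Hence $0.98(4k-2b-1)\le(2+\sqrt3)k$, which gives $2b+1\ge0.19k$.
\end{proof}

\begin{example}
Let $\Sigma$ be the graph of $g(x)=\frac1{10}\sin x$ over $[0,2\pi k]$. Then $\Sigma$ is a minimizer for $M=\cB_1(\Sigma)$ and $r=1$, and its total curvature is at least $c\,\Hs(\Sigma)$.
\end{example}
\begin{proof}
By~\cite[Section~2]{BCT}, a rectifiable curve $\Sigma$ is a minimizer for $\cB_r(\Sigma)$ and $r$ if every point of $B_r(\Sigma)$ has a unique nearest point on it. Let $y\in B_1(\Sigma)$. Its nearest points have abscissas within $1$ of $y_1$. The squared distance from $y$ to $(x,g(x))$ has second derivative in $x$ at least $2-2\cdot1.2\cdot0.1>0$, so the nearest point is unique. The length and the total curvature of $\Sigma$ are both proportional to $k$.
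\end{proof}

\end{document}
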